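\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title{Random attractors for stochastic 2D Navier--Stokes equations in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the undamped Navier--Stokes equations in $\R^2$, driven by a localized force and a rough localized noise, both of arbitrary size. The Poincar\'e inequality fails, and we show that there is no attractor in $L^2$. We prove that the nonlinear term supplies a substitute for that inequality: along every trajectory, the time average of the local kinetic energy is controlled by the time average of the dissipation. This is false for the Stokes equations. We then construct, in a space of infinite energy fields, a random attractor whose compact parts attract bounded subsets of $L^2$ outside a set of times of arbitrarily small density.
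\end{abstract}

\section{Introduction}

Random attractors were introduced by Brze\'zniak, Capi\'nski and Flandoli \cite{BCF} and by Crauel and Flandoli \cite{CF} to describe dissipative stochastic PDEs path by path. Their construction needs an absorbing set and some compactness. For the 2D Navier--Stokes equations in unbounded domains, compactness is well understood. Rosa \cite{Rosa} derived it from the energy equality, and Caraballo, \L ukaszewicz and Real \cite{CLR} treated time-dependent forces. Brze\'zniak and Li \cite{BL} dealt with rough additive noise. Building on these works, Brze\'zniak et al.\ \cite{BCLLLR} obtained a random attractor in every smooth Poincar\'e domain.

In all these results the absorbing set comes from the Poincar\'e inequality. In the whole plane that inequality fails, and the equation has been modified instead, by a damping term \cite{IPZ,NZ} or by taking the noise multiplicative \cite{KM}. The existence of attractors for the undamped equations in $\R^2$, with a deterministic force or with additive noise, is recorded as an open problem in \cite{KM,WKM}.

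This is the problem we address. We consider
\begin{equation}\label{NSE}
\left\{\begin{aligned}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f+\frac{dW}{dt}&&\text{in }(0,\infty)\times\R^2,\\
&\dv u=0,\qquad u(0)=u_0\in L^2(\R^2;\R^2).
\end{aligned}\right.
\end{equation}
The force $f$ and the Wiener process $W$ decay at spatial infinity, and $W$ has the spatial roughness allowed in \cite{BCLLLR}. We assume neither smallness nor symmetry, and we do not require the net force $F=\int f\,dx$ to vanish.

The difficulty is the Stokes paradox. Delete the nonlinear term from \eqref{NSE} and start from rest. The mean velocity near the origin is then $(8\pi\nu)^{-1}F\log t+O(1)$, so the solution leaves every bounded set. The energy equality does not see the nonlinear term, and therefore cannot give a long-time bound by itself.

We show that the nonlinear term restores the missing inequality after integration in time. Every finite energy solution of the Navier--Stokes equations with force $h$ and viscosity $\nu\in[0,1]$ satisfies
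\begin{equation}\label{key}
\sup_{y\in\R^2}\int_0^T\!\!\int_{|x-y|<1}|u|^2\,dx\,dt\le C\Big(\|u_0\|_2^2+T+\int_0^T\big(\|\nabla u\|_2^2+\|h\|_1\big)\,dt\Big)
\end{equation}
with an absolute constant $C$. Proposition \ref{prop:P} gives a sharper form at every spatial scale. Our conclusions for \eqref{NSE} are the following.
\begin{itemize}
\item Almost surely, the time averages of the local kinetic energy of \emph{all} finite energy solutions are asymptotically bounded by one deterministic constant (Theorem \ref{thm:main}(i)).
\item The flow extends to a space of infinite energy fields. There it has a random attractor in the mean, made of complete trajectories (Theorem \ref{thm:main}(ii)).
\item The mean velocity at large scales is bounded in terms of the dissipation at wave number zero (Theorem \ref{thm:main}(iii)).
\item In $L^2$ the problem of \cite{KM,WKM} has a negative answer, for every force and noise that we consider. If $F\ne0$, no solution even stays bounded in $L^2$ (Theorem \ref{thm:no}).
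\end{itemize}

The idea behind \eqref{key} is to take the maximum $m(t,x_1)$ of $u_1(t,x_1,x_2)$ over $x_2$. Transport in the $x_2$ direction vanishes at a maximum point. Hence $m$ is a subsolution of the viscous Burgers equation, with source $\max_{x_2}|\partial_1p|$. The integral of this source is at most $\|\partial_1\partial_2p\|_1$, which is bounded by the dissipation thanks to a theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}. Finally, the Burgers flux $m^2/2$ through a line is limited by the mass supplied upstream. We measure this flux with a monotone weight, as Kato \cite{Kato} did for the KdV equation.

The closest earlier results concern steady flows. Following Gilbarg and Weinberger \cite{GW}, Guillod, Korobkov and Ren \cite{GKR} bounded the difference of the mean velocities on two concentric circles by the Dirichlet integral. They deduced that steady flows in the plane exist for every compactly supported force; see also \cite{KZ}. Inequality \eqref{key} is a time-dependent counterpart of their estimate. Their proof uses the maximum principle for the Bernoulli function, which is not available here.

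Two questions remain open. We prove attraction outside a set of times of small density, not at all large times: the kinetic energy may grow, and we cannot exclude that it is released in rare bursts. We also do not decide whether the dissipation at wave number zero can be positive.

\begin{notation}\rm
We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $(\cdot,\cdot)$ for the $L^2$ pairing, $B(y,R)$ for balls, $B_R=B(0,R)$, and $\jx=(1+|x|^2)^{1/2}$. The Schwartz class is $\mathcal S$, and $\N=\{1,2,\dots\}$. Constants $C$ are absolute unless another dependence is indicated.
\end{notation}

\section{Stochastic 2D Navier--Stokes equations with additive noise in the plane}

\subsection{Statement of the problem}

After rescaling time and velocity we may take $\nu=1$. Let $\mathcal V$ be the set of smooth, compactly supported, divergence free vector fields. Let $H$ and $V$ be its closures in $L^2$ and $H^1$, and let $P$ be the Leray projection. We also use
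\begin{align*}
D&=\{u\in H^1_{\rm loc}:\ \dv u=0,\ \nabla u\in L^2\},&\|u\|_D^2&=\|\nabla u\|_2^2+\|u\|_{L^2(B_1)}^2,\\
Y&=\{u:\ \jx^{-3/4}u\in L^4\},&\|u\|_Y&=\|\jx^{-3/4}u\|_4,\\
E&=\{\zeta:\ \jx^{3}\zeta\in L^4\},&\|\zeta\|_E&=\|\jx^{3}\zeta\|_4 .
\end{align*}
The phase space is the separable Hilbert space $X=D+H$. Forces take values in $E$, and attraction is measured in $Y$. On bounded subsets of $X$, weak convergence is the same as convergence in $\mathcal S'$.

For $u\in H$ and $R\ge1$ we define the dissipation at scales larger than $R$ by
\[
Q_R(u)=\int_{\R^2}\min\{|\xi|^2,R^{-2}\}\,|\hat u(\xi)|^2\,d\xi ,
\]
with the unitary Fourier transform. It is at most $\|\nabla u\|_2^2$ and at most $R^{-2}\|u\|_2^2$.

We recall three standard facts. First, for $\psi\in\mathcal S$,
\begin{equation}\label{decay}
|P\psi(x)|\le C_\psi\jx^{-2},\qquad|\nabla P\psi(x)|\le C_\psi\jx^{-3}.
\end{equation}
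Second, the kernel $\Gamma_t$ of $e^{t\Delta}P\dv$ satisfies $|\Gamma_t(x)|\le C(\sqrt t+|x|)^{-3}$. Third, $P$ is bounded on $L^4(\jx^5dx)$, see \cite{Stein}. We also use Ladyzhenskaya's inequality $\|u\|_4^2\le C\|u\|_2\|\nabla u\|_2$.

Fix a real even $\varrho\in\mathcal S$ whose Fourier transform is supported in $B_1$ and constant near $0$, with $\int\varrho=1$. Put $\varrho_R=R^{-2}\varrho(\cdot/R)$, $S_Ru=\varrho_R*u$ and $S=S_1$.

\begin{lemma}\label{lem:spaces}
Let $\ell(x)=(\log(e+|x|))^{1/2}$ and $R\ge e$.
\begin{enumerate}
\item[(a)] For $u\in D$ and $x\in\R^2$,
\[
\|u-Su\|_{H^1}+\frac{|Su(x)-Su(0)|}{\ell(x)}+\frac{|S_Ru(0)-Su(0)|}{(\log R)^{1/2}}\le C\|\nabla u\|_2 .
\]
In particular $\|u\|_D$ is equivalent to $\|\nabla u\|_2+|Su(0)|$.
\item[(b)] For $u\in X$ we have $\|u-Su\|_2\le C\|u\|_X$, $|Su(x)|\le C\ell(x)\|u\|_X$ and
\[
\int(R+|x|)^{-3}|u|^2\,dx\le CR^{-1}\log R\;\|u\|_X^2 .
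\]
\item[(c)] We have $\|\jx^{-9/16}u\|_4\le C\|u\|_D$, and the embedding $D\subset Y$ is compact.
\item[(d)] $V$ is dense in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three terms in (a) are Fourier multipliers applied to $\nabla u$. The first multiplier is $O(\langle\xi\rangle^{-1})$. The other two have $L^2$ norms $O(\ell(x))$ and $O((\log R)^{1/2})$. Plancherel's theorem gives (a). Parts (b) and (c) follow by writing $u=Su+(u-Su)$, and by Rellich's theorem.

For (d), note that $u-S_Ru\in V$ and that $\|\nabla S_Ru\|_2\to0$ as $R\to\infty$. By (a) it suffices to approximate a constant field $c$. Take $b\in\mathcal V$ equal to $c$ on $B_1$ and supported in $B_2$. The field $n^{-1}\sum_{j=1}^nb(2^{-j}x)$ equals $c$ on $B_1$, and its gradient has norm $n^{-1/2}\|\nabla b\|_2$.
\end{proof}

By (c) and H\"older's inequality, for $\zeta\in E$ and $v\in D$,
\begin{gather}
\|\zeta\|_1+\|\zeta\|_2+\|\jx^{5/4}P\zeta\|_4\le C\|\zeta\|_E,\label{E1}\\
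|(\zeta,v)|+\big\|\jx^{5/8}|v|\,|P\zeta|\big\|_2\le C\|\zeta\|_E\|v\|_D .\label{E2}
\end{gather}

\subsection{Attractors for random dynamical systems}

Let $(\Omega,\mathcal F,\PP,\vartheta)$ be an ergodic metric dynamical system. A \emph{random dynamical system} (RDS) on $X$ is a measurable map $(t,\omega,u)\mapsto\varphi(t,\omega)u$ such that $\varphi(0,\omega)$ is the identity and $\varphi(t+s,\omega)=\varphi(t,\vartheta_s\omega)\varphi(s,\omega)$ for $t,s\ge0$.

We write $\dist(u,A)$ for the distance in $Y$. It is $+\infty$ if $A$ is empty or $u\notin Y$. A \emph{compact random set} is a family of compact, possibly empty, sets $A(\omega)\subset Y$ such that $\omega\mapsto\dist(y,A(\omega))$ is measurable for every $y\in Y$.

\begin{definition}\label{def:att}
A \emph{random attractor in the mean} is a family of sets $A(\omega)\subset X$, together with compact random sets $A_1(\omega)\subset A_2(\omega)\subset\dots\subset A(\omega)$, having the following properties.
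\begin{enumerate}
\item[(i)] $\varphi(t,\omega)A(\omega)=A(\vartheta_t\omega)$ for all $t\ge0$ and all $\omega$.
\item[(ii)] There are numbers $\gamma_k\to0$ such that, for almost every $\omega$, all $k\in\N$, all $\varepsilon>0$ and every bounded set $\mathcal B\subset H$,
\begin{equation}\label{attr}
\limsup_{T\to\infty}\sup_{u_0\in\mathcal B}\frac1T\Leb\big\{t\in[0,T]:\dist\big(\varphi(t,\omega)u_0,A_k(\vartheta_t\omega)\big)>\varepsilon\big\}\le\gamma_k .
\end{equation}
\end{enumerate}
\end{definition}

This is a random and non-compact version of Ilyashenko's statistical attractor \cite{AAIS}. We do not require minimality. The passage to the limit in the construction, including measurability, is contained in the next lemma.

\begin{lemma}\label{lem:abs}
Let $K^1\supset K^2\supset\cdots$ be compact random sets, let $K=\bigcap_LK^L$, and let $\varepsilon>0$. Then $K$ is a compact random set. The sets
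\[
\Omega_L=\{\omega:\ \dist(a,K(\omega))>\varepsilon\text{ for some }a\in K^L(\omega)\}
\]
are measurable, and $\PP(\Omega_L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
By compactness, $\dist(y,K)=\lim_L\dist(y,K^L)$, so $K$ is a compact random set. Let $Y_0$ be countable and dense in $Y$. Then $\omega\in\Omega_L$ if and only if $\dist(y,K(\omega))>\varepsilon+\dist(y,K^L(\omega))$ for some $y\in Y_0$. Hence $\Omega_L$ is measurable.

For fixed $\omega$, the compact sets $\{a\in K^L(\omega):\dist(a,K(\omega))\ge\varepsilon\}$ decrease and have empty intersection. They are therefore empty for large $L$. Thus $\Omega_L$ decreases to the empty set.
\end{proof}

\subsection{Stochastic Navier--Stokes equations with a rough additive noise}

The operator $\Delta-1$ generates an analytic, exponentially stable semigroup on $E$. Our hypothesis is the weighted form of the one in \cite{BL,BCLLLR}.

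\begin{assumption}\label{ass}
We have $f\in E$ and $W=(1-\Delta)^\delta\widetilde W$, where $\delta\in(0,\frac12)$ and $\widetilde W$ is a two-sided $E$-valued Wiener process.
\end{assumption}

For example, $dW/dt$ may be $a(x)(1-\Delta)^{-s}\dot B$, where $a\in C_0^\infty(\R^2)$, $s>0$ and $\dot B$ is space-time white noise. The case $W=0$ is also allowed.

The Ornstein--Uhlenbeck process $\int_{-\infty}^te^{(t-s)(\Delta-1)}\,dW(s)$ is a centred, stationary and mixing Gaussian process with continuous paths in $E$, see \cite[Section 6]{BL}. Let $\PP$ be its law on the Polish space $\Omega=C(\R;E)$, and let $\vartheta_t\omega=\omega(t+\cdot)$. Thus $dW/dt=(\partial_t-\Delta+1)\omega$. Throughout we write
\[
z=P\omega,\qquad v=u-z .
\]

\begin{definition}
Let $\omega\in\Omega$ and let $I$ be an interval. A function $u:I\to X$ is a \emph{solution} on $I$ if $v$ is locally bounded in $X$, $v\in L^2_{\rm loc}(I;D)$, and for all $\psi\in\mathcal S$ and $s<t$ in $I$,
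\begin{equation}\label{weak}
(v(t)-v(s),\psi)=\int_s^t\big[(v,\Delta\psi)+(P(f+\omega),\psi)+(u\otimes u,\nabla P\psi)\big]\,dr .
\end{equation}
\end{definition}

The last term is well defined by \eqref{decay} and Lemma \ref{lem:spaces}(b). Admitting test fields that are not divergence free fixes the pressure at infinity. Solutions are weakly continuous in $X$, and they satisfy Duhamel's formula.

For $u_0\in H$ the classical Galerkin argument gives a solution with $v\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$, and this solution satisfies the energy equality. See \cite[Chapter III]{Temam} and \cite[Theorem 4.5]{BL}; the Poincar\'e inequality is not needed on bounded time intervals.

Elements of $X$ may grow like $\ell(x)$. We handle this growth by an optimization in the spirit of Yudovich \cite{Yud}.

\begin{lemma}\label{lem:stab}
Let $u_n$ and $u_n'$ be solutions on $[0,T]$ corresponding to $\omega_n$ and $\omega_n'$. Suppose that the norms of $\omega_n,\omega_n'$ in $C([0,T];E)$, and of $v_n,v_n'$ in $L^\infty(0,T;X)\cap L^2(0,T;D)$, are at most $M$, where $M\ge1$. Suppose also that $\omega_n-\omega_n'\to0$ in $C([0,T];E)$, and that $v_n(0)-v_n'(0)\to0$ in $X$ or in $Y$. Then $u_n-u_n'\to0$ in $L^4(0,T;Y)$.
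\end{lemma}

\begin{proof}
We drop the index $n$ and work on $[0,T_0]$, where $T_0=\min\{T,1\}$. Let $\varepsilon$ be the sum of the two norms that tend to zero, and let $w=u-u'$.

Write $u=Sv+a$ with $a=v-Sv+z$, and similarly $u'=Sv'+a'$. By Lemma \ref{lem:spaces} and Ladyzhenskaya's inequality, $|Sv|+|Sv'|\le CM\ell$, and $b=\|a\|_4+\|a'\|_4$ satisfies $\|b\|_{L^4(0,T_0)}\le CM$. In particular, $\jx^{-9/16}w$ has norm at most $CM$ in $L^4((0,T_0)\times\R^2)$. Duhamel's formula reads
\[
w(t)=w_0(t)-\int_0^t\Gamma_{t-s}*(w\otimes u+u'\otimes w)\,ds,\qquad\|w_0\|_{L^4(0,T_0;Y)}\le C\varepsilon .
\]

For $t\le1$, the function $\jx^{3/4}\Gamma_t$ has norm at most $Ct^{-1/2}$ in $L^1$ and at most $Ct^{-3/4}$ in $L^{4/3}$. We apply Young's inequality, treating the regions $|x|\le R$ and $|x|>R$ separately in the terms that contain $Sv$ or $Sv'$. For $R\ge e$ this gives
\begin{multline*}
\|\Gamma_t*(w\otimes u+u'\otimes w)\|_Y\le Ct^{-3/4}b\,\|w\|_Y\\
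+CMt^{-1/2}\big((\log R)^{1/2}\|w\|_Y+R^{-1/8}\|\jx^{-9/16}w\|_4\big).
\end{multline*}
Put $y(t)=e^{-\mu t}\|w(t)\|_Y$. Convolution with $t^{-3/4}$ maps $L^2$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. Hence, for $t\le T_0$,
\[
\|y\|_{L^4(0,t)}\le C(\varepsilon+M^2R^{-1/8})+C\|by\|_{L^2(0,t)}+CM\Big(\frac{\log R}{\mu}\Big)^{1/2}\|y\|_{L^4(0,t)} .
\]
Choose $\mu=C_1M^2\log R$ with $C_1$ so large that the last term can be absorbed. Divide $[0,T_0]$ into $O(M^4)$ intervals on each of which $b$ has small $L^4$ norm. Induction over these intervals gives $\|y\|_{L^4(0,T_0)}\le C_M(\varepsilon+R^{-1/8})$.

With $t_M=\min\{T_0,(16C_1M^2)^{-1}\}$ we obtain
\[
\|w\|_{L^4(0,t_M;Y)}\le C_MR^{1/16}(\varepsilon+R^{-1/8}).
\]
Let $n\to\infty$ and then $R\to\infty$. This proves the claim on $[0,t_M]$. There are times $s_n\in[t_M/2,t_M]$ with $\|w_n(s_n)\|_Y\to0$, and we repeat the argument from $s_n$. Finitely many steps cover $[0,T]$.
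\end{proof}

\begin{proposition}\label{prop:flow}
For all $\omega\in\Omega$ and $u_0\in X$ there is a unique solution $u(t)=\varphi(t,\omega)u_0$ on $[0,\infty)$, and $\varphi$ is an RDS on $X$.

Suppose that $\omega_n\to\omega$ in $\Omega$, that $v_n(0)$ is bounded in $X$, and that $v_n(0)\to v(0)$ in $X$ or in $Y$. Then $v_n(t)\to v(t)$ weakly in $X$ for every $t\ge0$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab}. Let $M_0\ge1$ be an upper bound for $T$, $\|v(0)\|_X$, $\|f\|_E$ and $\sup_{[0,T]}\|\omega\|_E$. We construct a solution with
\begin{equation}\label{apriori}
\sup_{t\le T}\|v(t)\|_X+\|v\|_{L^2(0,T;D)}\le C_{M_0}.
\end{equation}
Write $v(0)=U_0+w_0$ with $\|U_0\|_D+\|w_0\|_2\le2M_0$. Suppose first that $U_0\in V$, so that $v$ has finite energy.

Let $U\in C([0,T];V)$ solve the unforced equations with datum $U_0$. The enstrophy equality gives $\|\nabla U(t)\|_2\le\|\nabla U_0\|_2$. Put $N=e+\sup_{t\le T}\|U(t)\|_D$ and $R=N^3$. Test the equation for $U$ with $\psi=\varrho_Re_i$, where $e_1,e_2$ is the standard basis. Since $|\Delta\psi|+|\nabla P\psi|\le C(R+|x|)^{-3}$, Lemma \ref{lem:spaces}(b) gives
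\[
|S_RU(t,0)-S_RU(0,0)|\le CTN^2R^{-1}\log R\le CT .
\]
By Lemma \ref{lem:spaces}(a), $N\le CM_0(\log N)^{1/2}$. Hence $N\le C_{M_0}$.

The difference $w=v-U$ solves
\[
\partial_tw-\Delta w+P\big(u\cdot\nabla w+(w+z)\cdot\nabla U+u\cdot\nabla z\big)=P(f+\omega).
\]
Therefore
\begin{multline*}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|\nabla U\|_2\|w+z\|_4\|w\|_4+\|f+\omega\|_2\|w\|_2\\
+\big(\||U||z|\|_2+\|w+z\|_4\|z\|_4\big)\|\nabla w\|_2 .
\end{multline*}
By \eqref{E1}, \eqref{E2} and Ladyzhenskaya's inequality, the right-hand side is at most $\frac12\|\nabla w\|_2^2+C_{M_0}(1+\|w\|_2^2)$. Gronwall's lemma proves \eqref{apriori}.

For general $U_0\in D$, take $U_0^n\in V$ converging to $U_0$ in $D$. By Lemma \ref{lem:stab}, the corresponding solutions form a Cauchy sequence in $L^4(0,T;Y)$. Since
\[
\int\jx^{-3}|u||u'|\,dx\le C\|u\|_Y\|u'\|_Y,
\]
every term on the right of \eqref{weak} converges. Thus $v^n(t)$ converges weakly in $X$ for every $t$, and the limit is a solution satisfying \eqref{apriori}.

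The same passage to the limit proves the continuity statement. Together with \eqref{weak}, it shows that $(\varphi(t,\omega)u_0,\psi)$ is jointly continuous in $(t,\omega,u_0)$. Hence $\varphi$ is measurable. The cocycle property follows from uniqueness.
\end{proof}

We turn to long times. The following inequality replaces that of Poincar\'e, and it is proved in Section \ref{sec:P}.

\begin{proposition}\label{prop:P}
Let $\nu\in[0,1]$, and let $q\in C([0,T];H)$ be a distributional solution of
\begin{equation}\label{qeq}
\partial_tq+P\dv(q\otimes q)=\nu\Delta q+P(h_0+\dv h_1).
\end{equation}
Suppose that $\mathcal H=\int_0^T\big(\|h_0\|_1+\|\jx^{5/8}h_1\|_2\big)dt$ is finite. Then, for all $R\ge1$ and $y\in\R^2$,
\begin{equation}\label{PM}
\frac1{R^2}\int_0^T\!\!\int_{B(y,R)}|q|^2\,dx\,dt\le C\Big(\|q(0)\|_2^2+\frac T{R^2}+\frac{\mathcal H}R+\int_0^TQ_R(q)\,dt\Big).
\end{equation}
\end{proposition}

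To apply it we need the rough part of the noise to be small at all times, not only on average. We use Ornstein--Uhlenbeck processes with a large mass as in \cite{CF,BL}, but we choose the mass afresh on each unit time interval.

\begin{lemma}\label{lem:split}
Let $\kappa\in(0,1]$. There is a random variable $\Lambda\ge1+\|f\|_E$, with finite moments of all orders, such that almost every $\omega$ has a decomposition $\omega=\zeta+\beta$ into continuous $E$-valued functions with
\[
\|\zeta(t)\|_E\le\kappa,\qquad\|\beta(t)\|_E+\|\nabla\beta(t)\|_E+\|g(t)\|_E\le C\lambda(t).
\]
Here $g=\partial_t\beta-\Delta\beta+\omega$ and $\lambda(t)=\sum_{n\in\mathbb Z,\,|n-t|<1}\Lambda(\vartheta_n\omega)$. The constant $C$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
For $\alpha\in\N$ and $|t|\le1$ put
\[
\beta^\alpha(t)=e^{(t+1)(\Delta-\alpha)}\omega(-1)+(\alpha-1)\int_{-1}^te^{(t-s)(\Delta-\alpha)}\omega(s)\,ds,\qquad\zeta^\alpha=\omega-\beta^\alpha .
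\]
Then $\zeta^\alpha(t)=\int_{-1}^te^{(t-s)(\Delta-\alpha)}dW(s)$. Integration by parts gives
\begin{multline*}
\zeta^\alpha(t)=(1-\Delta)^\delta e^{(t+1)(\Delta-\alpha)}\big(\widetilde W(t)-\widetilde W(-1)\big)\\
+\int_{-1}^t(\alpha-\Delta)(1-\Delta)^\delta e^{(t-s)(\Delta-\alpha)}\big(\widetilde W(t)-\widetilde W(s)\big)\,ds .
\end{multline*}
Fix $\sigma\in(\delta,\frac12)$, and let $[\widetilde W]$ be the $\sigma$-H\"older seminorm of $\widetilde W$ on $[-1,1]$. Analyticity of the semigroup gives $\sup_{|t|\le1}\|\zeta^\alpha(t)\|_E\le C_{\delta,\sigma}\,\alpha^{\delta-\sigma}[\widetilde W]$.

Let $\alpha(\omega)$ be the least $\alpha$ for which this supremum is at most $\kappa$. By Fernique's theorem, all moments of
\[
\Lambda(\omega)=\alpha(\omega)\Big(1+\|f\|_E+\sup_{|t|\le1}\|\omega(t)\|_E\Big)
\]
are finite.

Put $\alpha_n=\alpha(\vartheta_n\omega)$. Let $\beta_n(t)$ and $\zeta_n(t)$ be the functions $\beta^{\alpha_n}$ and $\zeta^{\alpha_n}$ built from $\vartheta_n\omega$ and evaluated at $t-n$. Take a partition of unity $\eta_n(t)=\eta(t-n)$ with $0\le\eta\in C_0^\infty((-1,1))$, and set $\beta=\sum\eta_n\beta_n$ and $\zeta=\sum\eta_n\zeta_n$. Then $\|\zeta\|_E\le\kappa$ and
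\[
g=\sum_n\big(\eta_n'\beta_n+\alpha_n\eta_n\zeta_n\big).
\]
The remaining bounds follow, because $\|\nabla e^{t\Delta}\|_{E\to E}\le Ct^{-1/2}$ for $t\le2$.
\end{proof}

\begin{proposition}\label{prop:est}
There is an absolute constant $\kappa$ such that, with $\Lambda$ from Lemma \ref{lem:split} and $\Sigma_T=\sum_{0\le n<T+1}\Lambda(\vartheta_n\omega)^2$, the following holds for almost every $\omega$. For all $u_0\in H$, $T>0$, $R\ge1$ and $y\in\R^2$,
\begin{gather}
\|u(T)\|_2^2+\int_0^T\big(\|v\|_D^2+Q_1(u)\big)\,dt\le C\big(\|u_0\|_2^2+\Sigma_T\big),\label{est1}\\
\frac1{R^2}\int_0^T\!\!\int_{B(y,R)}|u|^2\,dx\,dt\le C\Big(1+\|u_0\|_2^2+\frac{\Sigma_T}R+\int_0^TQ_R(u)\,dt\Big).\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
The function $q=u-P\zeta=v+P\beta$ solves \eqref{qeq} with $\nu=1$ and
\[
h_0=f+g,\qquad h_1=-(q\otimes P\zeta+P\zeta\otimes q+P\zeta\otimes P\zeta).
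\]
By \eqref{E1} and \eqref{E2},
\begin{equation}\label{hb}
\|h_0\|_1\le C\lambda,\quad|(h_0,q)|\le C\lambda\|q\|_D,\quad\|\jx^{5/8}h_1\|_2\le C\kappa(1+\|q\|_D).
\end{equation}
The energy equality therefore gives
\[
\|q(T)\|_2^2+2\int_0^T\|\nabla q\|_2^2\,dt\le\|q(0)\|_2^2+C\int_0^T\big(\lambda\|q\|_D+\kappa\|q\|_D^2\big)\,dt .
\]
Proposition \ref{prop:P} with $R=1$ and $y=0$ gives
\[
\int_0^T\|q\|_D^2\,dt\le C\Big(\|q(0)\|_2^2+\int_0^T\big(\|\nabla q\|_2^2+\lambda+\|q\|_D\big)\,dt\Big).
\]
The constants in these two inequalities do not depend on $\kappa$. We insert the first into the second, fix $\kappa$ small, and use Young's inequality. All integrals are finite, so we obtain
\begin{equation}\label{qest}
\|q(T)\|_2^2+\int_0^T\|q\|_D^2\,dt\le C\Big(\|q(0)\|_2^2+\int_0^T\lambda^2\,dt\Big).
\end{equation}
Now $\|u-q\|_2\le C$, $\|v-q\|_{H^1}\le C\lambda$, and $\max\{1,T\}+\int_0^T\lambda^2dt\le C\Sigma_T$. This proves \eqref{est1}.

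By \eqref{hb} and \eqref{qest} we have $\mathcal H\le C(\|u_0\|_2^2+\Sigma_T)$. Moreover $Q_R(q)\le2Q_R(u)+CR^{-2}$. Hence \eqref{PM} implies \eqref{est2}.
\end{proof}

We now define the attractor. Let $A(\omega)$ be the set of values $u(0)$ of those solutions on $(-\infty,0]$ for which
\[
\limsup_{\tau\to\infty}\frac1\tau\int_{-\tau}^0\|v(s)\|_D^2\,ds<\infty .
\]
For $k\in\N$ and $L\in\N\cup\{\infty\}$, let $A_k^L(\omega)$ be the set of values $u(0)$ of those solutions on $(-L,0]$ for which
\begin{equation}\label{good}
\int_{-\tau}^0\|v(s)\|_D^2\,ds\le k\tau\qquad\text{for all }\tau\in(0,L).
\end{equation}
We put $A_k=A_k^\infty$. All these sets depend only on the past of the noise.

\begin{lemma}\label{lem:comp}
The $A_k^L$ are compact random sets, and $A_k=\bigcap_{L\in\N}A_k^L$.
\end{lemma}

\begin{proof}
By \eqref{good} and weak continuity, $\|v(0)\|_D^2\le k$. Thus $A_k^L(\omega)-z(0)$ lies in a ball of $D$, which is compact in $Y$.

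Let $\omega_n\to\omega$, let $L_n\to L$ in $\N\cup\{\infty\}$, and let $u_n$ be solutions as in the definition of $A_k^{L_n}(\omega_n)$. We claim that a subsequence of $u_n(0)$ converges in $Y$ to a point of $A_k^L(\omega)$.

By Fatou's lemma, along any subsequence, $\liminf_n\|v_n(s)\|_D$ is finite for almost every $s\in(-L,0)$. A diagonal argument gives times $s_j\downarrow-L$ and a subsequence along which each $v_n(s_j)$ is bounded in $D$ and converges in $Y$. By Proposition \ref{prop:flow}, $v_n(s)$ converges weakly in $X$ for every $s\in(-L,0]$, and the limit defines a solution for $\omega$. It satisfies \eqref{good} by Fatou's lemma. At $s=0$ the convergence holds in $Y$, by the first paragraph. This proves the claim.

With $\omega_n=\omega$, the claim gives compactness and the formula for $A_k$. With $L_n=L$, it shows that $\omega\mapsto\dist(y,A_k^L(\omega))$ is lower semicontinuous, hence measurable.
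\end{proof}

For a finite energy solution $u$, define the \emph{dissipation at wave number zero} by
\[
\epsilon_0(u)=\lim_{\mu\downarrow0}\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{|\xi|<\mu}|\xi|^2|\hat u(t,\xi)|^2\,d\xi\,dt .
\]
The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there is a constant $C_*$, depending only on $f$ and the law of $W$, with the following properties.
\begin{enumerate}
\item[(i)] For almost every $\omega$ and every bounded set $\mathcal B\subset H$,
\[
\limsup_{T\to\infty}\sup_{u_0\in\mathcal B}\frac1T\Big(\|u(T)\|_2^2+\int_0^T\|v\|_D^2\,dt+\sup_{y\in\R^2}\int_0^T\!\!\int_{B(y,1)}|u|^2\,dx\,dt\Big)\le C_* .
\]
\item[(ii)] The sets $A$ and $A_k$ form a random attractor in the mean for $\varphi$, with $\gamma_k=C_*/k$. Moreover $\PP(A_k\ne\emptyset)\ge1-C_*/k$.
\item[(iii)] For almost every $\omega$ and every $u_0\in H$,
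\[
\limsup_{R\to\infty}\limsup_{T\to\infty}\sup_{y\in\R^2}\frac1{TR^2}\int_0^T\!\!\int_{B(y,R)}|u|^2\,dx\,dt\le C\epsilon_0(u).
\]
\end{enumerate}
In {\rm(i)} and \eqref{attr}, the set $\mathcal B$ may be replaced by balls of $H$ of radius $o(T^{1/2})$.
\end{theorem}

\begin{proof}
By the ergodic theorem, $\Sigma_T/T\to\EE\Lambda^2$ almost surely. Thus (i), with $C_*=C\,\EE\Lambda^2$, follows from \eqref{est1} and from \eqref{est2} with $R=1$.

We prove (ii). Solutions can be concatenated and restricted, and $\|v\|_D^2$ is locally integrable. Hence $\varphi(t,\omega)A(\omega)=A(\vartheta_t\omega)$. The $A_k$ are compact random sets by Lemma \ref{lem:comp}, and clearly $A_k\subset A_{k+1}\subset A$.

Fix $k$ and $\varepsilon$, and let $\Omega_L$ be given by Lemma \ref{lem:abs} for $K^L=A_k^L$. For a solution $u$ starting in $H$, call $t\in[0,T]$ \emph{good} if
\[
\int_{t-\tau}^t\|v(s)\|_D^2\,ds\le k\tau\qquad\text{for all }\tau\in(0,t].
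\]
By the one-sided Hardy--Littlewood maximal inequality, the remaining times have measure at most $k^{-1}\int_0^T\|v\|_D^2\,dt$.

If $t\ge L$ is good, then $u(t)\in A_k^L(\vartheta_t\omega)$. If also $\vartheta_t\omega\notin\Omega_L$, then $\dist(u(t),A_k(\vartheta_t\omega))\le\varepsilon$. The measure in \eqref{attr} is therefore at most
\[
L+\frac1k\int_0^T\|v\|_D^2\,dt+\int_0^T\mathbf 1_{\Omega_L}(\vartheta_t\omega)\,dt .
\]
By (i) and the ergodic theorem, the left-hand side of \eqref{attr} is almost surely at most $C_*/k+\PP(\Omega_L)$. We let $L\to\infty$. It suffices to consider rational $\varepsilon$, so one null set serves for all parameters. The distance to an empty set is infinite, so \eqref{attr} and the ergodic theorem also give $\PP(A_k=\emptyset)\le C_*/k$.

For (iii), observe that for $0<\mu\le1$,
\[
Q_R(u)\le\int_{|\xi|<\mu}|\xi|^2|\hat u|^2\,d\xi+(R\mu)^{-2}Q_1(u).
\]
Insert this in \eqref{est2}, divide by $T$ and use \eqref{est1}. Then let $T\to\infty$, $R\to\infty$ and $\mu\to0$, in this order.

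Throughout the proof, $u_0$ entered only through $\|u_0\|_2^2/T$. This gives the last assertion.
\end{proof}

The next theorem explains why the phase space and the topology had to be changed.

\begin{theorem}\label{thm:no}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] For every $t\ge0$, every $\omega$ and every non-empty compact set $K\subset H$,
\[
\sup_{\|u_0\|_2\le1}\ \inf_{a\in K}\|\varphi(t,\omega)u_0-a\|_2\ge1 .
\]
In particular, $\varphi$ has no random attractor in $H$.
\item[(ii)] If $F=\int f\,dx\ne0$, then for no $u_0\in H$ is the family $\{\|u(t)\|_2\}_{t\ge0}$ bounded in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $b\in\mathcal V$ with $\|b\|_2=1$, and put $b_n=n^{-1}b(\cdot/n)$. Then $\|b_n\|_2=1$, $\|\nabla b_n\|_2+\|b_n\|_4\to0$, and $b_n\to0$ weakly in $H$. Let $u$ and $u_n$ start from $0$ and $b_n$. The function $w=u_n-u-b_n$ vanishes at time $0$ and satisfies
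\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\big(\|\nabla b_n\|_2+\|u+w+b_n\|_4\|b_n\|_4+\|w+b_n\|_4\|u\|_4\big)\|\nabla w\|_2 .
\]
Since $u\in L^4((0,t)\times\R^2)$, the inequalities of Ladyzhenskaya and Gronwall give $\|w(t)\|_2\to0$. Moreover $\liminf_n\|u(t)+b_n-a\|_2\ge1$, uniformly for $a\in K$. This proves (i).

(ii) Suppose the contrary. Then $\|v(t)\|_2$ is also bounded in probability. Take $b\in\mathcal V$ equal to $F/|F|$ on $B_1$, and let $\psi=b(\cdot/(\varepsilon T))$. From \eqref{weak},
\begin{multline*}
(f,\psi)\le C_b\,\varepsilon\big(\|v(0)\|_2+\|v(T)\|_2\big)+C_b\Big\|\frac1T\int_0^T\omega\,dt\Big\|_1\\
+\frac{C_b}{\varepsilon T^2}\int_0^T\big(1+\|z\|_2^2+\|u\|_2^2\big)\,dt .
\end{multline*}
The left-hand side tends to $|F|$ as $T\to\infty$. Fix $\varepsilon$ so small that, for every $T$, the first term on the right is at most $|F|/4$ with probability at least $3/4$. The second term, and the contribution of $1+\|z\|_2^2$ to the third, tend to zero almost surely by the ergodic theorem.

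Let $T=JL$ with $J,L\in\N$. Apply \eqref{est1} on each interval $[jL,(j+1)L]$, $0\le j<J$. This gives
\[
\frac1{T^2}\int_0^T\|u\|_2^2\,dt\le\frac C{JT}\Big(\sum_{j<J}\|u(jL)\|_2^2+\Sigma_T\Big).
\]
For fixed $J$, the right-hand side tends in probability to $C\,\EE\Lambda^2/J$ as $L\to\infty$. For $J$ large we reach a contradiction.
\end{proof}

\begin{remark}\rm
The proof of (i) uses only a sequence $b_n\in\mathcal V$ with $\|b_n\|_2=1$ and $\|\nabla b_n\|_2\to0$. It applies in every domain in which the Poincar\'e inequality fails for divergence free fields. That inequality is therefore necessary for the conclusion of \cite{BCLLLR}.
\end{remark}

\section{Proof of the Poincar\'e inequality in the mean}\label{sec:P}

This section contains the proof of Proposition \ref{prop:P}. It uses one result from harmonic analysis, \cite[Theorem II.1]{CLMS}: if $w\in H^1(\R^2;\R^2)$, then $\det\nabla w$ belongs to the Hardy space, with norm at most $C\|\nabla w\|_2^2$. The Riesz transforms are bounded on the Hardy space, which embeds in $L^1$. Consequently
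\begin{equation}\label{CLMS}
\|\nabla^2\Delta^{-1}\det\nabla w\|_1\le C\|\nabla w\|_2^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:P}]
\textbf{Step I.} Reduction to a smooth field at unit scale.

The function $Rq(R^2t,Rx)$ solves \eqref{qeq} on $[0,T/R^2]$ with the same $\nu$, and with forces $R^3h_0(R^2t,Rx)$ and $R^2h_1(R^2t,Rx)$. Its initial $L^2$ norm is unchanged. The time integral of its $Q_1$ equals $\int_0^TQ_R(q)\,dt$. The quantity $\mathcal H$ is replaced by a number not exceeding $\mathcal H/R$. It therefore suffices to treat $R=1$.

Put $w=Sq$ and $\tau=S(q\otimes q)-w\otimes w$. By Plancherel's theorem,
\begin{equation}\label{w}
\|q-w\|_2^2+\|\nabla w\|_2^2\le CQ_1(q).
\end{equation}
As in \cite{CET}, we express $\tau$ through increments. Writing $q_y=q(\cdot-y)$,
\[
\tau=\frac12\iint\varrho(y)\varrho(y')\,(q_y-q_{y'})\otimes(q_y-q_{y'})\,dy\,dy' .
\]
Since $\|q_y-q_{y'}\|_2^2\le C(1+|y-y'|^2)Q_1(q)$, this gives
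\begin{equation}\label{tau}
\|\tau\|_1\le CQ_1(q).
\end{equation}

Define $\nabla\pi$ by $P(w\cdot\nabla w)=w\cdot\nabla w+\nabla\pi$. Because $\dv w=0$, we have $\dv(w\cdot\nabla w)=-2\det\nabla w$, and so $\nabla\pi=2\nabla\Delta^{-1}\det\nabla w$. Applying $S$ to \eqref{qeq} yields
\begin{equation}\label{weq}
\partial_tw+w\cdot\nabla w-\nu\Delta w=G:=-\nabla\pi-P\dv\tau+SPh_0+SP\dv h_1 .
\end{equation}
All terms have bounded Fourier support. Hence $w\in W^{1,1}(0,T;H^j)$ for every $j$. In particular, $w$ and its spatial derivatives are bounded and continuous, and they tend to zero at spatial infinity uniformly in $t$.

\medskip
\textbf{Step II.} The source term.

Fix $e\in\{\pm e_1,\pm e_2\}$, and use the coordinates $x=se+re^\perp$. For a continuous field $\Phi$ put
\[
[\Phi]=\int_\R\sup_r|\Phi(s,r)|\,ds .
\]
We claim that, for almost every $t$,
\begin{equation}\label{G}
[G]\le C\big(Q_1(q)+\|h_0\|_1+\|\jx^{5/8}h_1\|_2\big).
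\end{equation}

The field $\nabla\pi$ is smooth and vanishes at infinity, so $\sup_r|\nabla\pi|\le\int|\partial_r\nabla\pi|\,dr$. By \eqref{CLMS} and \eqref{w},
\[
[\nabla\pi]\le\|\nabla^2\pi\|_1\le CQ_1(q).
\]

If $|K(x)|\le C\jx^{-2}$, then $\sup_r|K(s,r)|\le C\langle s\rangle^{-2}$, and therefore $[K*\Phi]\le C\|\Phi\|_1$. By \eqref{decay} this applies to the kernel of $SP$, so $[SPh_0]\le C\|h_0\|_1$.

The Fourier transform of $\tau$ is supported in $B_2$. Thus $\tau=\psi*\tau$ for a fixed $\psi\in\mathcal S$. The same argument and \eqref{tau} give $[P\dv\tau]\le CQ_1(q)$.

Finally, the kernel of $SP\dv$ is $O(\jx^{-3})$. The Cauchy--Schwarz inequality in $r$ gives
\[
\sup_r|SP\dv h_1(s,r)|\le C\int\langle s-s'\rangle^{-5/2}\|h_1(s',\cdot)\|_{L^2(\R)}\,ds' .
\]
We integrate in $s$ and use $\langle s'\rangle^{-5/8}\in L^2(\R)$. This gives $[SP\dv h_1]\le C\|\jx^{5/8}h_1\|_2$, and \eqref{G} follows.

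\medskip
\textbf{Step III.} A subsolution of the Burgers equation.

Let $w_e=e\cdot w$, and define
\[
m(t,s)=\max\Big\{1,\ \sup_rw_e(t,s,r)\Big\},\qquad\gamma(t,s)=\sup_r|G(t,s,r)| .
\]
By Step I, $m-1$ vanishes for large $|s|$, uniformly in $t$. The function $m$ is Lipschitz in $s$. It is absolutely continuous in $t$, with $|m_t|\le\|\partial_tw\|_\infty$.

As a supremum of functions with uniformly bounded second derivatives, $m(t,\cdot)$ is semiconvex. It therefore has a second order Taylor expansion at almost every $s$. We denote the resulting pointwise second derivative by $m_{ss}$. The distributional second derivative is $m_{ss}$ plus a non-negative singular measure. We claim that
\begin{equation}\label{burgers}
m_t+m\,m_s-\nu m_{ss}\le\gamma\qquad\text{almost everywhere in }(0,T)\times\R .
\end{equation}

For almost every $(t,s)$, the derivatives $m_t$, $m_s$ and $m_{ss}$ exist, $w$ is differentiable at $t$ with values in the bounded continuous functions, and \eqref{weq} holds at time $t$. Fix such a point.

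If $m(t,s)=1$, then $(t,s)$ is a minimum point of $m$. Hence $m_t=m_s=0$ and $m_{ss}\ge0$, and \eqref{burgers} holds.

If $m(t,s)>1$, the supremum is attained at some $r$. At the point $(t,s,r)$ we have
\[
w_e=m,\qquad\partial_rw_e=0,\qquad\partial_r^2w_e\le0 .
\]
The function $(t',s')\mapsto m(t',s')-w_e(t',s',r)$ is non-negative and vanishes at $(t,s)$. Consequently
\[
m_t=\partial_tw_e,\qquad m_s=\partial_sw_e,\qquad m_{ss}\ge\partial_s^2w_e .
\]
It follows that
\[
w\cdot\nabla w_e=w_e\,\partial_sw_e+(e^\perp\!\cdot w)\,\partial_rw_e=m\,m_s,\qquad\Delta w_e\le m_{ss}.
\]
The $e$-component of \eqref{weq} now gives \eqref{burgers}.

\medskip
\textbf{Step IV.} The flux through a line, and the end of the proof.

Let $s_0=e\cdot y$ and
\[
\chi(s)=\frac1{1+\exp(s-s_0)},\qquad\rho=-\chi' .
\]
Then $0<\chi<1$, $\rho>0$, $\int\rho\,ds=1$ and $|\chi''|\le\rho$. Multiply \eqref{burgers} by $\chi$ and integrate in $s$. The convective term gives
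\[
\int\chi\,m\,m_s\,ds=\frac12\int\rho\,(m^2-1)\,ds .
\]
For the viscous term, semiconvexity and the inequality $m-1\le m^2/4$ give
\[
\nu\int\chi\,m_{ss}\,ds\le\nu\int\chi''(m-1)\,ds\le\frac14\int\rho\,m^2\,ds .
\]
Therefore
\[
\frac d{dt}\int\chi\,(m-1)\,ds+\frac14\int\rho\,m^2\,ds\le\frac12+[G].
\]

At time $0$ we have $m-1\le\sup_r|w|^2\le2\int|w||\partial_rw|\,dr$. Hence
\[
\int(m(0,s)-1)\,ds\le2\|w(0)\|_2\|\nabla w(0)\|_2\le C\|q(0)\|_2^2 .
\]
We integrate in time, drop the non-negative term at time $T$, and use \eqref{G}. This yields
\begin{equation}\label{flux}
\int_0^T\!\!\int\rho\,m^2\,ds\,dt\le C\Big(\|q(0)\|_2^2+T+\mathcal H+\int_0^TQ_1(q)\,dt\Big).
\end{equation}

The weight $\rho$ is bounded below on $[s_0-1,s_0+1]$, so
\[
\int_{B(y,1)}(e\cdot w)_+^2\,dx\le2\int_{s_0-1}^{s_0+1}m^2\,ds\le C\int\rho\,m^2\,ds .
\]
Summing over the four choices of $e$, we see that $\int_0^T\!\int_{B(y,1)}|w|^2\,dx\,dt$ is bounded by the right-hand side of \eqref{flux}. By \eqref{w}, the same holds with $q$ in place of $w$. This is \eqref{PM} for $R=1$, and the proof is complete.
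\end{proof}

\end{document}
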